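\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\def\dx{\,dx}\def\dt{\,dt}\def\ds{\,ds}
\allowdisplaybreaks

\begin{document}

\title[Wiener criterion for equations of Stefan type]{Wiener criterion\\ for parabolic equations of Stefan type\\ with arbitrary enthalpy}
\author{Claude}
\date{Autonomous unpublished manuscript}

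\begin{abstract}
We study boundary continuity for $\partial_t\beta(u)-\divergence\A(x,t,u,Du)\ni0$, where $\beta$ is any coercive maximal monotone graph and $\A$ has $p$-growth and measurable coefficients. For $p>3n/(n+2)$ we prove that Wiener's condition implies regularity of a lateral boundary point. For every $p>2n/(n+1)$ we give a sufficient condition of the same type with an explicit exponent, and for $p=2$ we show that the threshold for this exponent is optimal. In particular, for $p=2$ the Wiener criterion holds in dimensions two and three and fails in every dimension $n\ge5$.
\end{abstract}

\keywords{Multi-phase Stefan problem; Wiener criterion; Degenerate/singular parabolic equations}
\maketitle

\section{Introduction}

In this paper we ask at which boundary points the temperature of a material with arbitrarily many phase transitions attains its boundary values. The equation is
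\begin{equation}\label{eq}
\partial_t\beta(u)-\divergence\A(x,t,u,Du)\ni0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $\A\approx|Du|^{p-2}Du$ is only measurable in $(x,t)$ and the enthalpy $\beta$ is a coercive maximal monotone graph. Thus $\beta$ may have a dense set of jumps or a Cantor part. For $x_0\in\partial\Omega$ and $\sigma\ge1$ consider the condition
\begin{equation}\label{W}
\int_0^1\delta(r)^\sigma\,\frac{dr}r=\infty,\qquad
\delta(r):=\bigg(\frac{\capa_p\big(\overline B_r(x_0)\setminus\Omega,B_{2r}(x_0)\big)}{r^{n-p}}\bigg)^{\frac1{p-1}},
\end{equation}
which for $\sigma=1$ is Wiener's condition. Our main result, Theorem~\ref{main}, says that bounded weak solutions attain continuous boundary values at $(x_0,t_0)$ whenever $p>2n/(n+1)$ and \eqref{W} holds for some $\sigma\geq 1$ with
\begin{equation}\label{sigma}
\sigma>\sigma_*:=\frac{(n-p)_+}{p(n+1)-2n}.
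\end{equation}
If $p>3n/(n+2)$, then $\sigma_*<1$ and we obtain the Wiener criterion itself. For $p=2$ we have $\sigma_*=(n-2)/2$, and Theorem~\ref{counter} shows that no $\sigma<\sigma_*$ is sufficient. So for $p=2$ the Wiener criterion is true when $n\le3$ and false when $n\ge5$. We do not decide the borderline case $\sigma=\sigma_*$, which includes Wiener's condition for $p=2$, $n=4$, and we prove optimality only for $p=2$.

For elliptic equations of $p$-Laplace type, Wiener's condition is sufficient by \cite{Mazya,GZ} and necessary by \cite{KM}. For the evolutionary $p$-Laplacian, that is $\beta(u)=u$, see \cite{KL}, and \cite{GL0,GLL} for measurable coefficients. When $p=2$, Ziemer \cite{Ziemer} obtained continuity at Wiener points for the two-phase Stefan problem and the porous medium equation; for $n\ge4$ our theorem does not contain these results. Boundary moduli of continuity for a single jump were found in \cite{DB86} for $p=2$ and in \cite{BKLU,Liao} for $p\ge2$, under a measure density condition on the complement.

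Less is known for general graphs. DiBenedetto and Vespri \cite{DV} proved continuity for $p=2$, with $\A=Du$ when $n\ge3$; see also \cite{GSV} for linear operators and continuity at the boundary. Interior continuity with measurable coefficients and separated jumps is proved in \cite{GV,GL}, and \cite{GL} names the general graph as the outstanding goal. To our knowledge no capacitary condition was known for general graphs, nor for a single jump when $p\ne2$.

The main difficulty is that the intrinsic time scale of \eqref{eq} depends on the level in an arbitrary way, so that the equation is neither degenerate nor singular. Lindfors \cite{Lindfors} met the same difficulty for equations with Orlicz growth $G$. In his proof of local boundedness he works at a level where $s^2/G(s)$ almost attains its supremum over all higher levels. Above such a level the nonlinearity can be compared with a power. We apply this idea to $s^{-q}\mu((s,2s])$, where $\mu$ is the measure $d\beta$ seen from the supremum of the solution. The distance to the extremal level produces the exponent $\sigma_*$.

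Two more tools make the extremal level usable, and both are uniform in $\beta$. Lemma~\ref{escape} transports the heat flux through any number of levels without loss, by means of a cutoff whose radius depends on the level set. Lemma~\ref{compare} is a localized comparison of concentrations, inspired by the symmetrization methods of \cite{Talenti,Vazquez}.

Section~\ref{prelim} contains the assumptions and some facts on level sets. In Section~\ref{useful} we localize the problem and prove two De Giorgi type lemmas. Section~\ref{flux} is devoted to the flux and Section~\ref{positivity} to a lower bound in terms of capacity. The main theorem is proved in Section~\ref{wiener}, and the counterexample is constructed in Section~\ref{example}.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$, $p>2n/(n+1)$, and $\Omega\subset\R^n$ is open and bounded. The vector field $\A$ is a Carath\'eodory function with
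\begin{equation}\label{structure}
\A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^p,\qquad|\A(x,t,u,\xi)|\le L|\xi|^{p-1},
\end{equation}
where $0<\nu\le1\le L$. The maximal monotone graph $\beta$ is defined on $\R$ and is coercive: after a scaling of time,
\[
w_1-w_2\ge u_1-u_2\qquad\text{whenever }u_1>u_2,\ w_i\in\beta(u_i).
\]
Hence $\varphi:=\beta^{-1}$ is nondecreasing and $1$-Lipschitz. The measure $d\beta$ is the image of Lebesgue measure under $\varphi$, and it dominates Lebesgue measure.

\subsection{Notation}
The letters $C\ge1$ and $c\in(0,1]$ denote constants that may change at each occurrence. Unless more is indicated, they depend only on $n,p,\nu,L$ and on an exponent $q$ with
\begin{equation}\label{q}
q>1,\qquad\frac1{q-1}>\sigma_*.
\end{equation}
For $p<n$ the second condition means $q<n(p-1)/(n-p)$. For every $p$ we may therefore fix $\varkappa>1$ such that
\begin{equation}\label{sob}
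\varkappa(p-1)>q\qquad\text{and}\qquad W^{1,p}(B_1)\subset L^{\varkappa p}(B_1).
\end{equation}
We write $B_r=B_r(0)$, $p'=p/(p-1)$ and $v(t)=v(\cdot,t)$, and $\one_A$ is the indicator function of $A$. Pointwise inequalities for solutions are understood almost everywhere. For the variational capacity $\capa_p$ we refer to \cite{HKM}.

\subsection{Level sets}
For $v\in W^{1,p}$ let $\Sigma_s$ be the reduced boundary of $\{v>s\}$. We use the coarea formula
\[
\int f(x,v)|Dv|\dx=\int_\R\int_{\Sigma_s}f(x,s)\,d\mathcal H^{n-1}\ds
\]
and the fact that $Dv=0$ almost everywhere on the preimage of a null set. Given a weight $\omega\ge0$, put $G_k:=\int_{\Sigma_s}|Dv|^k\omega\,d\mathcal H^{n-1}$. By H\"older's inequality, for almost every $s$,
\begin{equation}\label{holder}
G_0\le G_{p-1}^{1/p}G_{-1}^{1/p'},\qquad G_{p-2}\le G_{p-1}^{1/p'}G_{-1}^{1/p}.
\end{equation}

For $5\le R\le6$ and $x\in B_R$ define
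\[
d(x):=R-|x|,\qquad\omega_R(x):=c_Re^{-1/d(x)},
\]
where $c_R$ is such that $\int_{B_R}\omega_R\dx=1$. Note that $|D\omega_R|=\omega_Rd^{-2}$.

\begin{Lemma}\label{weight}
Let $A\subset B_R$ have finite perimeter, let $Y:=\int_A\omega_R\dx>0$, and let $P:=\int_{\partial^*A}\omega_R\,d\mathcal H^{n-1}$. Then
\[
\int_A\omega_Rd^{-2p}\dx\le CY\log^{2p}\frac eY,\qquad P\ge c(1-Y)Y\log^2\frac eY.
\]
\end{Lemma}
\begin{proof}
Write $\omega=\omega_R$ and $\ell=\log(e/Y)$. Where $d<1/(2\ell)$ we have $\omega d^{-2p}\le Ce^{-1/(2d)}\le CY$, and elsewhere $d^{-2p}\le(2\ell)^{2p}$. This gives the first claim.

Integrating $\divergence(x\omega)=n\omega-|x|\omega d^{-2}$ over $A$ yields $\int_A\omega d^{-2}\dx\le C(P+Y)$. Sobolev's inequality then gives $\|\omega\one_A\|_{n/(n-1)}\le C(P+Y)$. On $\{\omega<Y^{1/2}\}$ we have $1/d\ge c\ell$. If this set carries half of $Y$, the first bound shows that $P+Y\ge cY\ell^2$. Otherwise the second bound gives $P+Y\ge cY^{1-1/(2n)}\ge cY\ell^2$. Finally, the Poincar\'e inequality $\int|f-\int f\omega|\,\omega\le C\int|Df|\,\omega$ for radially decreasing weights \cite{DK} implies $Y(1-Y)\le CP$.
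\end{proof}

\section{Basic results for solutions}\label{useful}

\begin{Definition}
Let $g\in C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$. A function $u$ is a \emph{bounded weak solution with lateral values $g$} if $u-g\in L^p(0,T;W_0^{1,p}(\Omega))$ and $u=\varphi(w)$ for some $w\in L^\infty(\Omega_T)$ that satisfies $\partial_tw=\divergence\A(x,t,u,Du)$ in distributions.
\end{Definition}

We assume neither a time derivative nor an approximation by smooth solutions. The next definition collects all that we use about the distance of $u$ from its supremum.

\begin{Definition}\label{adm}
Let $B$ be a ball, $J$ a bounded interval, and $\mu\ge ds$ a finite measure on $[0,m]$. A function $v\in L^p(J;W^{1,p}(B))$ with $0\le v\le m$ is \emph{admissible} if there are a vector field $F$ and a measurable function $\chi(x,s,t)\in[0,1]$ such that
\[
F\cdot Dv\ge\nu|Dv|^p,\quad|F|\le L|Dv|^{p-1},\quad\chi=1\text{ if }s<v,\quad\chi=0\text{ if }s>v,
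\]
and such that for all $t_1<t_2$ outside a fixed null set
\begin{equation}\label{id}
\int_B\int\Psi(x,s)\chi(x,s,t)\,d\mu(s)\dx\,\bigg|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\int_BF\cdot D[\Psi(x,v)]\dx\dt
\end{equation}
for every Lipschitz function $\Psi$ that vanishes for $x\in\partial B$ and for $s=m$. We say that $v$ has \emph{strength} $\delta\in(0,m]$ if $B=B_6$ and, for almost every $t$,
\begin{equation}\label{strength}
\int_{B_1\cap\{s<v(t)<2s\}}|Dv|^p\dx\ge\Big(\frac\delta m\Big)^{p-1}s^p
\end{equation}
whenever $0<s\le m/2$ and $|B_1\cap\{v(t)>s\}|\le|B_1|/2$.
\end{Definition}

\begin{Remark}\label{scaling}
For $\kappa>0$ the function $\kappa^{-1}v(x,\kappa^{2-p}t)$ is admissible for the measure $E\mapsto\kappa^{-1}\mu(\kappa E)$, and it has strength $\delta/\kappa$.
\end{Remark}

\begin{Lemma}\label{reduction}
Let $u$ be a bounded weak solution with lateral values $g$, and let $k<M$. Suppose that $g\le k$ on $(\Omega\cap B_{7r}(x_0))\times J$ and $u\le M$ on $(\Omega\cap B_{6r}(x_0))\times J$. Put $u=k$ outside $\Omega$. Then
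\[
v(x,t):=M-\max\{u,k\}(x_0+rx,r^pt)
\]
is admissible in $B_6\times r^{-p}J$, with $m=M-k$ and with $\mu$ the image of $d\beta|_{[k,M]}$ under $s\mapsto M-s$. If $\delta(r/2)>0$, then $v$ has strength $c\,m\,\delta(r/2)$.
\end{Lemma}
\begin{proof}
We may assume $x_0=0$ and $r=1$. Let $F=-\A\one_{\{u>k\}}$. For $s=v<m$ let $\chi$ be the fraction of the interval $\beta(u)$ that lies above $w$, and zero if this interval is a point. Extend $\Psi$ by zero for $s>m$ or $x\notin B_6$, and constantly in $s$ for $s<0$. For $x\in\Omega$,
\[
\int\Psi\chi\,d\mu=H(x,w):=\int_w^{\max\beta(M)}\Psi(x,M-\varphi(\ell))\,d\ell,
\]
while for $x\notin\Omega$ the left-hand side does not depend on $t$.

We argue as in \cite{AL}. Adding and subtracting $C\zeta(x)\min\{s-m,0\}$, with $\zeta$ a cutoff function in $B_7$, we may assume that $\Psi$ is nondecreasing in $s$. Then $H$ is convex in $w$, and $z:=H_w(x,w)=-\Psi(x,M-u)$ belongs to $L^p(J;W_0^{1,p}(\Omega))$ because $|z|\le C(u-g)_+$. By convexity,
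\[
z(t)\big(w(t+h)-w(t)\big)\le H(w(t+h))-H(w(t))\le z(t+h)\big(w(t+h)-w(t)\big).
\]
Here $w(t+h)-w(t)=\divergence\int_t^{t+h}\A\,d\tau$. Integrate, divide by $h$, and let $h\to0$. Both bounds have the same limit, and we get \eqref{id} at the Lebesgue points of $t\mapsto w(t)\in L^1(\Omega)$.

For \eqref{strength}, the function $f=\min\{1,(v-s)_+/s\}$ equals $1$ quasi-everywhere on $\overline B_{1/2}\setminus\Omega$ and vanishes on half of $B_1$. After multiplying it by a cutoff function, Poincar\'e's inequality gives $\capa_p(\overline B_{1/2}\setminus\Omega,B_1)\le C\int_{B_1}|Df|^p\dx$.
\end{proof}

In the rest of this section $v$ is admissible, $R\le6$, $l\le\min\{1,m\}$, $0<h\le1$, and $\Gamma\ge\max\{1,\mu([0,l])\}$. Since
\[
\tfrac12(l-v)_+^2\le\int(l-s)_+(1-\chi)\,d\mu\le\Gamma\one_{\{v<l\}},
\]
the choice $\Psi=(l-s)_+\zeta_1(x)^p$ and Young's inequality give the Caccioppoli inequality
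\begin{multline}\label{cacc}
\esssup_t\int(l-v)_+^2\zeta^p\dx+\iint\big|D[(l-v)_+\zeta]\big|^p\dx\dt\\
\le C\iint(l-v)_+^p|D\zeta|^p\dx\dt+C\Gamma\iint_{\{v<l\}}|\partial_t\zeta^p|\dx\dt
\end{multline}
for cutoff functions $\zeta=\zeta_1(x)\zeta_2(t)$ that vanish on the parabolic boundary.

\begin{Lemma}\label{DG}
Let $Q=B_R\times(t_1,t_2)$ and $0<\tau<1$. If $|Q\cap\{v<l\}|\le c(\tau)(h/\Gamma)^{n(p+2)}$, then $v\ge l-h$ in $B_{R-\tau}\times(t_1+\tau,t_2)$.
\end{Lemma}
\begin{proof}
Let $\tau_i=(1-2^{-i})\tau$ and $l_i=l-(1-2^{-i})h$. Let $A_i$ be the part of $B_{R-\tau_i}\times(t_1+\tau_i,t_2)$ where $v<l_i$, and $A_i(t)$ its time slice. By \eqref{cacc} and the embedding $W_0^{1,p}\subset L^{pn/(n-1)}$,
\[
h^2\esssup_t|A_{i+1}(t)|+h^p\int|A_{i+1}(t)|^{1-1/n}\dt\le C(\tau)^{i+1}\Gamma|A_i|.
\]
Hence $|A_{i+1}|\le C(\tau)^{i+1}(\Gamma/h)^{p+2}|A_i|^{1+1/n}$, and $|A_i|\to0$ by De Giorgi's iteration.
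\end{proof}

If the sublevel set is small at every time, a much weaker smallness is enough.

\begin{Lemma}\label{slice}
For $N\ge1$ and $0<\tau<1$ there is $\xi_0=\xi_0(N,\tau)>0$ with the following property. If $0<\xi\le\xi_0$, $\Gamma/h\le\xi^{-N}$, and $|B_R\cap\{v(t)<l\}|\le\xi$ for almost every $t\in(t_0,0)$, then
\[
v\ge l-2h\qquad\text{in }B_{R-2\tau}\times(t_0+3\Gamma h^{-p},0).
\]
\end{Lemma}
\begin{proof}
Let $\theta=\Gamma h^{-p}$ and $t_0+3\theta<t_1\le0$. For an integer $j$ and $0\le i\le j$ put
\[
l_i=l-\frac{ih}{j+1},\quad Q_i=B_{R-i\tau/j}\times\big(t_1-(3-\tfrac ij)\theta,t_1\big),\quad y_i=\iint_{Q_i}(l_i-v)_+^p\dx\dt.
\]
Let $\zeta$ be a cutoff function between $Q_{i+1}$ and $Q_i$. On each time slice, $f=(l_{i+1}-v)_+\zeta$ satisfies $\int f^p\le C\xi^{p/n}\int|Df|^p$. Moreover $|Q_i\cap\{v<l_{i+1}\}|\le(j+1)^ph^{-p}y_i$. By \eqref{cacc} and the choice of $\theta$ we obtain $y_{i+1}\le C(j,\tau)\xi^{p/n}y_i$. Since $y_0\le C\theta$,
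\[
|Q_j\cap\{v<l-h\}|\le C(j,\tau)\Gamma h^{-2p}\xi^{jp/n}.
\]
Choose $j$ large in terms of $N$, then $\xi_0$ small, and apply Lemma~\ref{DG} in $Q_j$.
\end{proof}

\section{Flux through level sets}\label{flux}

Let $v$ be admissible in $B_6\times J$. We want to show that the heat produced at the top level, as expressed by \eqref{strength}, must reach the low levels. With a fixed cutoff function a part of the flux would be lost at each dyadic level. We therefore let the level set choose the cutoff.

Let $b=b(n,\nu,L)\in(0,|B_1|/2)$ be a small constant, fixed in the next proof. For $2\le R\le3$ put
\[
\mathcal F_R(s,t):=\max_{0\le r\le1}\bigg(\int(R+r-|x|)_+\chi(x,s,t)\dx-\frac{b\,r^{n+1}}{n+1}\bigg)\ge0,
\]
and let $\rho_R(s,t):=R+r$, where $r$ is the largest maximizer. The derivative in $r$ of the bracket is $\int_{B_{R+r}}\chi\dx-br^n$. It is nonincreasing in $s$ and nondecreasing in $R$. Consequently
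\begin{equation}\label{mono}
\rho_R(s,t)-R\quad\text{is nonincreasing in $s$ and nondecreasing in $R$.}
\end{equation}
In particular $\rho_R$ is strictly increasing in $R$. So, for all but countably many $R$, both of the sets
\[
\{(x,t):|x|=\rho_R(v(x,t),t)\},\qquad\{(x,\tau,t):|x|=\rho_R(v(x,\tau),t)\}
\]
are null. We call such $R$ \emph{generic}.

\begin{Lemma}\label{escape}
Let $R$ be generic, and suppose that on some time interval
\begin{equation}\label{small}
|B_4\cap\{v(t)>2\}|<b\qquad\text{for almost every }t.
\end{equation}
Let $\eta\ge0$ be a Lipschitz function that vanishes outside $(4,m)$, and put $\mathcal L(t):=\int\eta(s)\mathcal F_R(s,t)\,d\mu(s)$. If $t_1<t_2$ are Lebesgue points of $\mathcal L$ in the closure of the interval, then
\[
\mathcal L(t_2)-\mathcal L(t_1)\ge-\int_{t_1}^{t_2}\int\eta'(v)\big(\rho_R(v,t)-|x|\big)_+F\cdot Dv\dx\dt.
\]
\end{Lemma}
\begin{proof}
Write $\rho=\rho_R$, and let $\rho_s\le0$ be its pointwise derivative in $s$. With $v$ and $F$ evaluated at $(x,\tau)$, define
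\begin{align*}
\mathcal J(x,\tau,t):={}&-\eta'(v)(\rho(v,t)-|x|)_+F\cdot Dv\\
&+\eta(v)\one_{\{|x|<\rho(v,t)\}}\big(\nu|\rho_s(v,t)||Dv|^p-L|Dv|^{p-1}\big),
\end{align*}
and $\mathcal J=0$ where $Dv=0$. Note that $\mathcal J\ge-C(\eta)(1+|Dv|^p)$.

Fix $t$. Let $\rho^k(s)$ be piecewise linear interpolants of $\rho(\cdot,t)$ whose nodes increase to a dense set containing all its jumps. Then $\rho^k\to\rho(\cdot,t)$ everywhere and $(\rho^k)'\to\rho_s(\cdot,t)$ almost everywhere. Use $\Psi=\eta(s)(\rho^k(s)-|x|)_+$ in \eqref{id} on $(t,t+h)$ and apply Fatou's lemma. The radius $\rho(s,t)$ is optimal at time $t$ and is a competitor at time $t+h$. Hence, for almost every $t$,
\[
\mathcal L(t+h)-\mathcal L(t)\ge\int_t^{t+h}\int\mathcal J(x,\tau,t)\dx\,d\tau.
\]
Integrate over $t\in(t_1,t_2)$, divide by $h$, and substitute $t=\tau-hy$ with $0<y<1$. Along a sequence $h\to0$ we have $(\rho,\rho_s)(s,\tau-hy)\to(\rho,\rho_s)(s,\tau)$ for almost every $(s,\tau,y)$. The same then holds with $s=v(x,\tau)$, almost everywhere on $\{Dv\ne0\}$. Since $R$ is generic, Fatou's lemma gives
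\[
\mathcal L(t_2)-\mathcal L(t_1)\ge\int_{t_1}^{t_2}\int\mathcal J(x,t,t)\dx\dt.
\]

By the coarea formula it remains to show that, for almost every $t$ and $s>4$,
\begin{equation}\label{absorb}
\nu|\rho_s|G_{p-1}\ge LG_{p-2},\qquad G_k:=\int_{\Sigma_s\cap B_{\rho(s)}}|Dv|^k\,d\mathcal H^{n-1}.
\end{equation}
By \eqref{small}, the derivative of the bracket defining $\mathcal F_R$ is negative at $r=1$. It is nonnegative at $r=0$, so it vanishes at the maximizer:
\begin{equation}\label{EL}
\int_{B_{\rho(s)}}\chi(x,s,t)\dx=b(\rho(s)-R)^n.
\end{equation}
If $\rho(s)=R$, then $B_R\cap\{v>s\}$ is null and \eqref{absorb} is trivial. Assume $r:=\rho(s)-R>0$. For $4<s'<s$, \eqref{EL} and \eqref{mono} give
\[
b(\rho(s')-R)^n-br^n\ge|B_{\rho(s)}\cap\{s'<v<s\}|.
\]
Divide by $s-s'$ and use the coarea formula in smaller balls of rational radius. This yields $nbr^{n-1}|\rho_s|\ge G_{-1}$ for almost every $s$. On the other hand, \eqref{EL} and the relative isoperimetric inequality give $G_0\ge c(n)b^{1-1/n}r^{n-1}$. By \eqref{holder},
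\[
|\rho_s|G_{p-1}\ge\frac{G_{-1}G_{p-1}}{nbr^{n-1}}\ge\frac{G_0G_{p-2}}{nbr^{n-1}}\ge c(n)b^{-1/n}G_{p-2}.
\]
Thus \eqref{absorb} holds if $b$ is small enough.
\end{proof}

Heat can also be stored on its way down. This is controlled if the level $1$ is \emph{extremal}, by which we mean that
\begin{equation}\label{record}
\mu((2^i,2^{i+1}])\le2^{iq}\mu_0\quad\text{for all }i\ge0,\qquad\mu_0:=\mu((1,2]).
\end{equation}

\begin{Lemma}\label{cascade}
For $A\ge1$ and $0<\epsilon<1$ there are $C_*=C_*(A)\ge16$ and $\alpha_*=\alpha_*(A,\epsilon)>0$ with the following property. Let $v$ have strength $\delta\ge C_*$, assume \eqref{record}, and put $\theta=\epsilon\mu_0$. Then, for almost every $t_*$ with $(t_*-\theta,t_*)\subset J$, at least one of the following fails:
\begin{enumerate}
\item[(i)] \eqref{small} holds on $(t_*-\theta,t_*)$;
\item[(ii)] $|B_4\cap\{v(t_*)>2\}|\le\alpha_*$;
\item[(iii)] $\int_{t_*-\theta}^{t_*}\int_{B_4\cap\{v<8\}}|Dv|^p\dx\dt\le A\theta$.
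\end{enumerate}
\end{Lemma}
\begin{proof}
Choose $R_\infty\in(2,5/2)$ so that all the radii $R_i=R_\infty+1/(2i)$, $i\ge1$, are generic. Write $\rho_i=\rho_{R_i}$ and $W_i=(2^i,2^{i+1})$. For $i\ge2$ with $2^{i+2}\le m$, let $\eta_i$ rise linearly from $0$ to $1$ on $W_i$, fall linearly to $0$ on $W_{i+1}$, and vanish elsewhere. Let $\mathcal L_i$ be the functional of Lemma~\ref{escape} for $\eta_i$ and $R_{i+1}$. Suppose that (i)--(iii) hold at a common Lebesgue point $t_*$ of the $\mathcal L_i$.

We shall choose Lebesgue points $t_*=t_1=t_2\ge t_3\ge\dots\ge t_*-\theta/2$. Set
\[
Q_i:=2^{-i}\int_{t_*-\theta}^{t_i}\int_{\{v\in W_i\}}(\rho_i(v,t)-|x|)_+F\cdot Dv\dx\dt.
\]
By (iii), $Q_1,Q_2\le A_1\theta$ with $A_1=4LA$. Since $\mathcal L_i\ge0$ and $\rho_{i+1}\le\rho_i$, Lemma~\ref{escape} and \eqref{record} give
\begin{equation}\label{step}
Q_{i+1}\le Q_i+\mathcal L_i(t_{i+1})\le Q_i+C\epsilon^{-1}\theta\,2^{iq}X_i(t_{i+1}),
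\end{equation}
where $X_i(t):=|B_{\rho_{i+1}(2^i,t)}\cap\{v(t)>2^i\}|$.

By \eqref{mono}, on this ball the weight in $Q_{i-1}$ is at least $R_{i-1}-R_{i+1}\ge i^{-2}$. Apply the Sobolev--Poincar\'e inequality there to $(\min\{v,2^i\}-2^{i-1})_+$, which vanishes on half of the ball by (i). We get
\[
\int_{t_*-\theta}^{t_i}X_i^{1/\varkappa}\dt\le Ci^22^{-i(p-1)}Q_{i-1}.
\]
Let $i_0$ be an integer. For $i\le i_0$ take $t_{i+1}=t_*$, so that $X_i(t_{i+1})\le\alpha_*$. For $i>i_0$ take $t_{i+1}\in(t_i-\theta/(2i^2),t_i)$ such that
\[
X_i(t_{i+1})\le\big(Ci^4Q_{i-1}/\theta\big)^\varkappa2^{-i\varkappa(p-1)}.
\]
If $Q_j\le(A_1+1)\theta$ for all $j\le i$, summing \eqref{step} yields
\[
\frac{Q_{i+1}}\theta\le A_1+\frac C\epsilon2^{i_0q}\alpha_*+\frac{C(A)}\epsilon\sum_{j>i_0}j^{4\varkappa}2^{-j(\varkappa(p-1)-q)}.
\]
By \eqref{sob} we can fix $i_0$ and then $\alpha_*$ so that the right-hand side is at most $A_1+1$.

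By induction, $Q_i\le(A_1+1)\theta$ for the index with $2^{i+1}\le m<2^{i+2}$. For this index, (i) and \eqref{strength} give $Q_i\ge c\,\theta\delta^{p-1}$. This is impossible if $C_*$ is large.
\end{proof}

\section{Positivity of admissible functions}\label{positivity}

In this section $v$ is admissible in $B_6\times(t_0,0)$ and has strength $\delta$. For $5\le R\le6$ put
\[
Y(s,t):=\int_{B_R}(1-\chi(x,s,t))\,\omega_R\dx,\qquad I(s,t):=\int_{[0,s]}Y(\cdot,t)\,d\mu,
\]
with $I(s,t)=0$ for $s<0$. The function $Y$ is nondecreasing in $s$ and equals $\int_{\{v<s\}}\omega_R\dx$ for all but countably many $s$. The quantity $I(s,t)$ is the heat needed to bring the ball above the level $s$.

\begin{Lemma}\label{compare}
There are constants $C_*\ge16$ and $K\in(0,1]$ with the following property. Assume \eqref{record}, $\delta\ge C_*$ and $\mu([0,9])\le\Gamma$. Let $0\le a\le1/4$, $0<k\le1/4$ and $s_0\le a+k$. If $v\ge a$ in $B_R\times(t_0,0)$ and $I(s_0,\cdot)\le I_0$ in $(t_0,0)$, then
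\[
I(a+k,t)\le CI_0+Ck^K\mu((s_0,a+k])\qquad\text{for almost every }t>t_0+2\Gamma k^{-p}.
\]
\end{Lemma}
\begin{proof}
We fix $\epsilon,\alpha\in(0,1/2)$ and $K$ below, in this order. For $a\le s\le9$ put
\[
\varrho(s):=s-a+k,\qquad\bar Y(s):=(1-\alpha)\min\{1,(2\varrho(s))^K\}\ge k,
\]
\[
E(s,t):=\int_{[a,s]}\varrho^{1-p}\big(Y-\bar Y\one_{(s_0,\infty)}\big)\,d\mu-k^{1-p}I_0.
\]
Use $\Psi=\omega_R\,\varrho(s)^{1-p}\int_s^9f$ in \eqref{id}, where $f$ is bounded and supported in $(a,9)$. The values of $\Psi$ for $s<a$ play no role. By Fubini's theorem and the coarea formula, $\partial_tE$ belongs to $L^1(ds\,dt)$ and
\[
\partial_tE=-\varrho^{1-p}\int_{\Sigma_s}\omega_R\frac{F\cdot Dv}{|Dv|}\,d\mathcal H^{n-1}+\int_{\{v<s\}}F\cdot D\big[\omega_R\varrho(v)^{1-p}\big]\dx.
\]
Let $G_k$ be as in \eqref{holder} with the weight $\omega_R$. Young's inequality and Lemma~\ref{weight} give
\begin{equation}\label{diss}
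-\partial_tE\ge\mathcal D:=\nu\varrho^{1-p}G_{p-1}+c\int_{B_4\cap\{v<s\}}|Dv|^p\dx-CY\log^{2p}\frac eY.
\end{equation}
Fix $s_*\in(8,9)$, not an atom of $\mu$, at which this holds as an inequality in $t$. Let $\theta=\epsilon\mu_0\le\Gamma$ and
\[
Z(s,t):=E(s,t)-\big(k^{1-p}\Gamma-k(t-t_0-\theta)\big)_+,\qquad Z^*:=\esssup_t\sup_{a\le s\le s_*}Z(s,t).
\]
Then $Z\le0$ if $t\le t_0+\theta$ or $s\le s_0$, and $\partial_tZ\le k-\mathcal D$. It suffices to prove $Z^*\le0$, because the claim follows from $E(a+k,t)\le0$. Suppose that $Z^*>0$, and let $\xi=\min\{Z^*/2,\alpha\mu_0,\theta\}$.

\smallskip
{\bf The top level.} We show that $Z(s_*,t)\le Z^*-\xi$ for almost every $t$. Suppose that $Z(s_*,t_*)>Z^*-\xi$ on a set of times $t_*$ of positive measure. Then $t_*>t_0+\theta$. Integrating \eqref{diss}, we find for almost every $t\in(t_*-\theta,t_*)$ that
\[
Z^*-Z(s_*,t)+c\int_t^{t_*}\int_{B_4\cap\{v<8\}}|Dv|^p\dx\,d\tau\le C\theta.
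\]
This gives (iii) of Lemma~\ref{cascade}, with $A$ independent of $\epsilon,\alpha,K$. For $s>1$ we have $Y-\bar Y=\alpha-\int\chi\omega_R\dx$. Hence, by \eqref{record},
\[
Z(s_*,t)-Z^*\le Z(s_*,t)-Z(1,t)\le C\alpha\mu_0-c\mu_0|B_4\cap\{v(t)>2\}|.
\]
So $|B_4\cap\{v(t)>2\}|$ is at most $C(\alpha+\epsilon)$ on $(t_*-\theta,t_*)$, and at most $C\alpha$ at $t_*$. Fix $\epsilon$ and then $\alpha\le\epsilon$ so small that (i) and (ii) hold. With $C_*=C_*(A)$ this contradicts Lemma~\ref{cascade}.

\smallskip
{\bf The interior levels.} Let $H(z)=(z-Z^*+\xi)_+^N$ with $N>2$, and put
\[
\phi:=K^{-1}\varrho\log^{2p}(e/\bar Y),\qquad U:=Y-\bar Y.
\]
Fix $t$. On $[a,s_*]$ the measure $\mu$ is the image of Lebesgue measure on an interval under a nondecreasing $1$-Lipschitz map $s=\psi(\ell)$. Interpolated linearly across the atoms, $Z$ becomes a Lipschitz function of $\ell$ with $dZ/d\ell=\varrho^{1-p}U$ where $Z>0$. By the first step, $H'(Z)$ vanishes at both ends of the interval. Integrate the derivative of $H'(Z)\phi U$ in $\ell$. Since the singular part of $dY$ is nonnegative and $d\ell\ge ds$,
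\[
0\ge\int_a^{s_*}\Big(H'(Z)(\phi\,\partial_sU+\phi'U)+H''(Z)\phi\varrho^{1-p}U^2\Big)\ds.
\]
As $Z\le Z^*$, we have $H''(Z)\ge(N-1)\xi^{-1}H'(Z)$. Therefore
\begin{equation}\label{lyap}
-\frac d{dt}\int_a^{s_*}H(Z)\ds\ge\int_a^{s_*}H'(Z)\Big[\mathcal D+\phi\,\partial_sU-k+\phi'U+\frac{N-1}\xi\phi\varrho^{1-p}U^2\Big]\ds.
\end{equation}

We claim that the square bracket is nonnegative for large $N$. First let $|U|\le\alpha k/2$. Then $Y$ is comparable with $\bar Y$ and $Y\le1-\alpha/2$. Since $\partial_sY\ge G_{-1}$, \eqref{holder} and Lemma~\ref{weight} give
\[
\nu\varrho^{1-p}G_{p-1}+\phi\,\partial_sY\ge\nu^{1/p}(\phi/\varrho)^{1/p'}G_0\ge c\,\alpha K^{-1/p'}\bar Y\log^{2p}(e/\bar Y).
\]
Also $\phi\bar Y'\le\bar Y\log^{2p}(e/\bar Y)$. Thus, fixing $K$ small,
\[
\mathcal D+\phi\,\partial_sU\ge(c\,\alpha K^{-1/p'}-C)\bar Y\log^{2p}(e/\bar Y)\ge2k.
\]
So the bracket is nonnegative when $|U|\le\min\{\alpha k/2,\,k/\|\phi'\|_\infty\}$. For the remaining values of $U$, its last term tends to infinity uniformly as $N\to\infty$, while the other terms are bounded from below. This proves the claim.

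Since $H(Z)=0$ for $t\le t_0+\theta$, \eqref{lyap} shows that $H(Z)=0$ almost everywhere. As $Z$ is right continuous in $s$, we get $Z^*\le Z^*-\xi$, a contradiction.
\end{proof}

The measure $\mu$ may be very large below the extremal level. We remove this mass by alternating Lemmas~\ref{compare} and~\ref{slice}.

\begin{Lemma}\label{melt}
For $N\ge1$ there are $\eps_0(N)\in(0,1/4)$ and $C(N)$ with the following property. If \eqref{record} holds, $\delta\ge C_*$, $0<\eps\le\eps_0$ and $\mu([0,9])\le\eps^{-N}$, then $v\ge\eps/2$ in $B_5\times(t_0+\eps^{-C(N)},0)$.
\end{Lemma}
\begin{proof}
Put
\[
\Gamma=\eps^{-N},\quad h=\eps^{(N+2)/K},\quad\xi=\eps^{K/3},\quad i_*=\lceil3(N+2)/K\rceil,\quad\tau=1/(3i_*),
\]
and $R_i=6-3i\tau$, $t_i=t_0+7i\Gamma h^{-p}$. We construct levels $0=a_0\le a_1\le\dots$ such that
\[
v\ge a_i\ \text{ in }B_{R_i}\times(t_i,0),\qquad D_i:=\mu((a_i+2h,\eps])\le\xi^i\Gamma,
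\]
and we stop as soon as $a_i\ge\eps/2$. Before that $D_i\ge\eps/4$. Since $\xi^{i_*}\Gamma\le\eps^2$, we stop at some $i\le i_*$, which proves the lemma.

Suppose that $a_i<\eps/2$, and use the weight $\omega_{R_i}$. Lemma~\ref{compare} with $a=a_i$, $k=2h$, $s_0=-1$ gives $I(a_i+2h,t)\le C\eps^2$ for $t>t_i+2\Gamma h^{-p}$. A second application, with $s_0=a_i+2h$ and $k=\eps-a_i$, gives
\[
I(\eps,t)\le C\eps^2+C\eps^KD_i\le C\xi^3D_i\qquad\text{for }t>t_i+4\Gamma h^{-p}.
\]
Choose $l\in[a_i+2h,\eps]$ with $\mu((l,\eps])\le\xi D_i\le\mu([l,\eps])$. At these times
\[
\int_{\{v(t)<l\}}\omega_{R_i}\dx\le\frac{I(\eps,t)}{\mu([l,\eps])}\le C\xi^2.
\]
Hence $|B_{R_i-\tau}\cap\{v(t)<l\}|\le\xi$ if $\eps_0$ is small. Since $\Gamma/h$ is a fixed power of $\xi$, Lemma~\ref{slice} shows that $a_{i+1}:=l-2h$ has the required properties.
\end{proof}

It remains to find an extremal level. This is where we use the selection idea of \cite{Lindfors}.

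\begin{Proposition}\label{onestep}
Let $\gamma>\sigma_*$ and $\Lambda\ge1$, and suppose that $\mu([0,l])\le\Lambda l$ for all $l\ge\delta$. Then
\[
v\ge c\,\delta\Lambda^{-\gamma}\qquad\text{in }B_5\times(t_0+C\Lambda^C\delta^{2-p},0),
\]
where $c$ and $C$ depend only on $n,p,\nu,L,\gamma$.
\end{Proposition}
\begin{proof}
Fix $q$ with $\sigma_*<1/(q-1)<\gamma$, and put $\kappa_0=c_0\delta\Lambda^{-1/(q-1)}$ with $c_0\le1/2$. Among the levels $2^i\kappa_0$, $i\ge0$, let $\kappa$ maximize
\[
\kappa^{-q}\mu((\kappa,2\kappa]).
\]
Since $\mu\ge ds$, the maximum is at least $\kappa_0^{1-q}=c_0^{1-q}\Lambda\delta^{1-q}$. At a level $\kappa\ge\delta/C_*$ the value is at most $C_*\Lambda\kappa^{1-q}\le C_*^q\Lambda\delta^{1-q}$. For $c_0$ small we therefore have $\kappa_0\le\kappa<\delta/C_*$.

Rescale by $\kappa$ as in Remark~\ref{scaling}. The new function satisfies \eqref{record} and has strength at least $C_*$. The new measure of $[0,9]$ is at most $\Lambda\delta/\kappa_0=c_0^{-1}\Lambda^{q/(q-1)}$. Choose $N\ge1$ with $N(\gamma-\frac1{q-1})\ge\frac q{q-1}$ and apply Lemma~\ref{melt} with
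\[
\eps=\min\{c_0,\eps_0(N)\}\,\Lambda^{\frac1{q-1}-\gamma}.
\]
Scaling back, $v\ge\kappa\eps/2\ge c\,\delta\Lambda^{-\gamma}$ after a time $\kappa^{2-p}\eps^{-C}\le C\Lambda^C\delta^{2-p}$.
\end{proof}

\section{Wiener criterion}\label{wiener}

The loss $\Lambda^{-\gamma}$ in Proposition~\ref{onestep} is governed by the maximal function of $d\beta$, which cannot be large on a large set of levels.

\begin{Theorem}\label{main}
Let $p>2n/(n+1)$, let $\A$ satisfy \eqref{structure}, and let $\beta$ be a coercive maximal monotone graph. Suppose that \eqref{W} holds at $x_0\in\partial\Omega$ for some $\sigma\ge1$ with $\sigma>\sigma_*$. If $u$ is a bounded weak solution of \eqref{eq} with lateral values $g$, then for every $0<t_0\le T$
\[
\operatorname*{ess\,lim}_{\Omega_T\ni(x,t)\to(x_0,t_0)}u(x,t)=g(x_0,t_0).
\]
\end{Theorem}
\begin{proof}
Since $-u$ solves an equation of the same kind, it is enough to bound the upper limit. Fix $k>g(x_0,t_0)$. Let $r_j=2^{-j}$, and let $M_j$ be the essential supremum of $u$ over
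\[
\Omega_T\cap\big(B_{6r_j}(x_0)\times(t_0-1/j,t_0+1/j)\big).
\]
Suppose that $M_j\downarrow M_\infty>k$. Put $\delta_j:=c(M_j-k)\delta(r_j/2)$, with $c$ as in Lemma~\ref{reduction}. Since $\delta(r)\le C\delta(r')$ for $r\le r'\le2r$, \eqref{W} gives $\sum_j\delta_j^\sigma=\infty$. The sum still diverges over the set $S$ of large $j$ with $\delta_j\ge j^{-2}$.

Let $\bar\mu$ be the restriction of $d\beta$ to $[k,M_1]$, and set
\[
\Lambda_j:=\sup_{l\ge\delta_j}\frac{\bar\mu([M_j-l,M_j])}l,\qquad\text{so that}\quad1\le\Lambda_j\le\frac C{\delta_j}.
\]
Here and below the constants may depend on $u,\beta,k$ and $\sigma$, but not on $j$. Fix $\gamma$ with $\max\{\sigma_*,\sigma-1\}<\gamma<\sigma$. For $j\in S$ we apply Lemma~\ref{reduction} and Proposition~\ref{onestep}. In the original variables the waiting time is at most $Cj^Cr_j^p$, which is less than $1/j-1/(j+1)$ for large $j$. Hence
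\[
M_{j+1}\le M_j-h_j,\qquad h_j:=c\,\delta_j\Lambda_j^{-\gamma}\le\delta_j.
\]

The intervals $(M_j-h_j,M_j)$, $j\in S$, are thus disjoint. On the $j$th of them the uncentered maximal function $\mathcal M\bar\mu$ is at least $\Lambda_j$. With $\vartheta:=\gamma+1-\sigma\in(0,1)$ we obtain
\[
\sum_{j\in S}\delta_j^\sigma\le C\sum_{j\in S}\delta_j\Lambda_j^{1-\sigma}\le C\sum_{j\in S}h_j\Lambda_j^\vartheta\le C\int_k^{M_1}(\mathcal M\bar\mu)^\vartheta\ds.
\]
The last integral is finite by the weak type estimate $|\{\mathcal M\bar\mu>\lambda\}|\le2\bar\mu(\R)/\lambda$. This is a contradiction.
\end{proof}

We call $(x_0,t_0)$ \emph{regular} if the conclusion of Theorem~\ref{main} holds for all $g$ and $u$.

\begin{Corollary}
Let $p>3n/(n+2)$. Then Wiener's condition at $x_0$ implies that $(x_0,t_0)$ is regular for every equation \eqref{eq}. For the equation $\partial_t\beta(u)-\Delta_pu\ni0$, with any coercive $\beta$, it is also necessary.
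\end{Corollary}
\begin{proof}
We have $\sigma_*<1$, so Theorem~\ref{main} applies with $\sigma=1$. If Wiener's integral converges, then by \cite{KM} there is a bounded $p$-harmonic function that does not attain its continuous Sobolev boundary values at $x_0$. It is a stationary solution.
\end{proof}

\begin{Remark}
Suppose that $\beta$ is locally absolutely continuous and $\beta'\in L^\gamma_{\rm loc}$ for some $\gamma>\max\{1,\sigma_*\}$. Then Wiener's condition suffices for every $p>2n/(n+1)$. Indeed, the same proof gives $\sum_{j\in S}\delta_j\le C\int(\mathcal M\bar\mu)^\gamma\ds<\infty$.
\end{Remark}

\section{A counterexample}\label{example}

Let $p=2$, $n\ge5$ and $1\le\sigma<(n-2)/2$. The notation of this section is independent of the previous ones. Fix $b$ and $\vartheta$ with
\[
0<b<n-2,\qquad2/b<\vartheta<1/\sigma,
\]
and let $\lambda$ be a large multiple of $4$, depending only on $n,b,\vartheta,\sigma$. Constants $C$ do not depend on $\lambda$. The ellipticity constant $\nu$ will depend on $\lambda$. We work on the time interval $(-1,0)$ and let $g=(1+t)\zeta(x)$, where $\zeta\in C_c^\infty(B_1)$, $0\le\zeta\le1$, and $\zeta=1$ on $B_{1/2}$.

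A \emph{configuration} $(E,a,\beta)$ consists of a finite union $E\subset B_{1/2}$ of disjoint closed balls, a measurable function $\nu\le a(x,t)\le1$, and a smooth $\beta$ with $\beta(0)=0$ and $\beta'\ge1$. Its solution is the weak solution $0\le u\le1$ of
\begin{equation}\label{model}
\partial_t\beta(u)=\divergence(aDu)
\end{equation}
in $(B_1\setminus E)\times(-1,0)$ with $u=g$ on the parabolic boundary, extended by $g$ to $E$. For $w=\beta(u)$ this is a uniformly parabolic equation whose coefficient is Lipschitz in $w$. Thus $u$ exists, and the comparison principle holds for bounded weak sub- and supersolutions. Moreover $u$ is continuous up to the boundary, satisfies local H\"older estimates that depend on $a$ only through $\nu$, and is smooth where $a=1$; see \cite{LSU,CR}. We call $y\in B_{1/2}\setminus E$ \emph{free} if $a=1$ on $B_r(y)\times(-1,0)$ for some $r>0$.

\begin{Lemma}\label{stable}
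Let $y$ be free for $(E,a,\beta)$. Let $(E_k,a_k,\beta_k)$ be configurations such that $\beta_k\to\beta$ uniformly and $E_k,a_k$ agree with $E,a$ outside $B_{1/k}(y)$. Then $u_k\to u$ in $L^1$. If $E_k=E$ and $a_k=a$, then also $\limsup_ku_k(y,0)\le u(y,0)$.
\end{Lemma}
\begin{proof}
Testing with $u_k-g$ bounds $Du_k$ in $L^2$ in terms of $\nu$ and $\beta_k(1)$. Testing the equation integrated over $(t,t+h)$ with the localized difference $u_k(t+h)-u_k(t)$, and using $\beta_k'\ge1$, gives $\iint|u_k(t+h)-u_k(t)|^2=O(h)$, uniformly in $k$, locally away from $E\cup\{y\}$. So $(u_k)$ is precompact in $L^1$. Every limit has finite energy and solves the problem for $u$ away from $y$. A point has zero capacity, so the limit solves the problem across $y$ as well, and it equals $u$ by uniqueness. The last claim follows from the continuity of $u$ and Lemma~\ref{DG}, applied to $1-u_k$ in a small cylinder with vertex $(y,0)$.
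\end{proof}

The next lemma adds a hot ball and then hides it, just before time $0$, behind a sequence of insulating shells.

\begin{Lemma}\label{hole}
Let $y$ be free and $u(y,0)<m$. Let $N\ge1$ and $0<\kappa\le2^{2-n}\lambda^{-N}$. Suppose that $\mathsf c(z):=\beta'(m+\kappa z)$ satisfies:
\begin{enumerate}
\item[(a)] $\mathsf c(z)\le9(1+z)^\vartheta$ for $z\ge0$;
\item[(b)] for $1\le j\le N+1$ there is an interval $[\ell_j,\ell_j+\lambda^j/6]\subset[2\lambda^j,4\lambda^j]$ on which $\mathsf c\ge\lambda^{j\vartheta}$.
\end{enumerate}
Then, for all small $r>0$, we can add to $E$ the ball with center $y$ and radius $\rho=r(\kappa\lambda^N)^{1/(n-2)}$, and change $a$ inside $B_{4^Nr}(y)$, so that the points $y'$ with $|y'-y|=4^Nr$ are free and the new solution satisfies $u_r(y',0)\le m+3\kappa$.
\end{Lemma}
\begin{proof}
Put $z(x,t)=(u_r(y+rx,r^2t)-m)/\kappa$. In these variables the equation is $\mathsf c(z)z_t=\divergence(aDz)$. Let
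\[
r_j=4^{N-j},\qquad T_j=C_1\lambda^{1+j\vartheta}r_j^2,\qquad t_0=0,\qquad t_j=t_{j-1}-T_j\log\lambda,
\]
where $C_1$ is a large constant. For large $\lambda$ we have $T_{j-1}\le T_j/2$, so $|t_j|\le2T_j\log\lambda$. For $1\le j\le N$ and $t>t_j$ set
\[
a=\nu\ \text{ if }r_j<|x|<2r_j,\qquad a=\frac b{18\lambda}\ \text{ if }2r_j<|x|<3r_j,
\]
and leave $a$ unchanged elsewhere.

\smallskip
{\bf The initial state.} In this step we use the original variables. By Lemma~\ref{stable} and the H\"older estimates, $u_r\to u$ uniformly on $\partial B_\eps(y)\times[-1,0]$ as $r\to0$, for each small $\eps$. In $B_\eps(y)\setminus B_\rho(y)$ and before the time $r^2t_N$,
\[
\beta'(u_r)\partial_t(u_r-u)-\Delta(u_r-u)=(\beta'(u)-\beta'(u_r))u_t\le C_2,
\]
with $C_2$ independent of $r$ and $\eps$. The maximum principle gives
\[
u_r-u\le o(1)+C_2\eps^2+(\rho/|x-y|)^{n-2}
\]
there. Choose first $\eps$ and then $r$ small, and put $R=\eps/r$. In the scaled variables we obtain
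\[
z(x,t_N)\le1+\lambda^N|x|^{2-n}\ \text{ in }B_R,\qquad z\le1\ \text{ on }\partial B_R\times[t_N,0].
\]
On the boundary of the new ball, $z\le1/\kappa=\lambda^N|x|^{2-n}$. All comparisons below take place inside $B_R$.

Let $e(t_N)=1$ and $e'=2^{-j}/(T_j\log\lambda)$ on $(t_j,t_{j-1})$, so that $1\le e\le2$. We prove for $j=N,\dots,0$ that, on $\{|x|\ge r_j\}$,
\begin{equation}\label{ind}
z(x,t_j)\le e(t_j)+\lambda^j(r_j/|x|)^b,\qquad z\le4\lambda^{j+1}\ \text{ for }t\ge t_j.
\end{equation}
The case $j=0$ gives the lemma.

For $j=N$ the first bound is known. For the second we compare with
\[
V=\ell_{N+1}+\frac{\lambda^{N+1}}{12}\,\frac{t-t_N}{|t_N|}+\lambda^N\zeta(x)|x|^{2-n}.
\]
Outside the shell $\{1/2<|x|<1\}$ we have $\divergence(aDV)=0$. In the shell, $\Delta V\le C\lambda^N$, while (b) gives $\mathsf c(V)V_t\ge\lambda^{N+\vartheta}/(C\log\lambda)$. So $V$ is a supersolution for large $\lambda$, and $z\le V\le4\lambda^{N+1}$ for $|x|\ge1$. Assume now \eqref{ind} for some $j\ge1$.

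\smallskip
{\bf Holding.} Let $\Phi\ge0$ be smooth, radial and nonincreasing on $\{|x|\ge1\}$, with $\Phi\ge4\lambda$ for $|x|=1$, $\Phi=0$ for $|x|\ge2$, and $\Delta\Phi=0$ where $\Phi\ge1/12$. A suitable convex function of $|x|^{2-n}$ has these properties. On $\{|x|\ge r_j\}\times(t_j,0)$ consider
\[
V=\ell_j+\frac{\lambda^j}{12}\,\frac{t-t_j}{|t_j|}+\lambda^j\Phi(x/r_j).
\]
By \eqref{ind}, $V\ge z$ on the parabolic boundary. Where $\Delta\Phi\ne0$ we have $a=\nu$ and $\mathsf c(V)\ge\lambda^{j\vartheta}$. Thus $V$ is a supersolution if
\[
\nu\|\Delta\Phi\|_\infty\le(24C_1\lambda\log\lambda)^{-1}.
\]
We fix $\nu\le b/(18\lambda)$ accordingly; it does not depend on $j$ or $N$. Hence $z\le4\lambda^j$ for $|x|\ge2r_j$ and $t\ge t_j$. This contains the second part of \eqref{ind} for $j-1$.

\smallskip
{\bf Cooling.} On $\{|x|\ge2r_j\}\times(t_j,t_{j-1})$ put $s=|x|/(3r_j)$, $A(t)=\lambda^j\exp(-(t-t_j)/T_j)$, and
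\[
V=e(t)+A(t)\min\{1,s^{-b}\}+9\lambda^j(1-s^2)_+.
\]
Note that $A$ decreases from $\lambda^j$ to $\lambda^{j-1}$. By \eqref{ind} and the previous step, $V\ge z$ on the parabolic boundary.

For $s<1$, (a) gives $-\mathsf c(V)V_t\le C\lambda^{j-1}/(C_1r_j^2)$, while $-a\Delta V=nb\lambda^{j-1}/(9r_j^2)$. At $s=1$ the outward flux $-a\partial_{|x|}V$ jumps from $b\lambda^{j-1}/(3r_j)$ up to $bA/(3r_j)$, which is the right sign for a supersolution. For $s>1$ we have
\[
-\Delta V=\frac{b(n-2-b)}{9r_j^2}\,As^{-b-2}.
\]
There $V_t<0$ only if $As^{-b}>2^{-j}/\log\lambda$. Since $b\vartheta>2$ and $\lambda$ is large, in that case $s^2\le(2^j\lambda^j\log\lambda)^{2/b}\le\lambda^{j\vartheta}$, and
\[
s^2\mathsf c(V)\le Cs^2\big(1+(\lambda^js^{-b})^\vartheta\big)\le C\lambda^{j\vartheta}.
\]
Consequently $-\mathsf c(V)V_t\le CAs^{-b-2}/(C_1r_j^2)$. So $V$ is a supersolution if $C_1$ is large. At $t=t_{j-1}$, the inequality $z\le V$ gives the first part of \eqref{ind} for $j-1$.
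\end{proof}

\begin{Theorem}\label{counter}
Let $p=2$, $n\ge5$ and $1\le\sigma<(n-2)/2$. There are a bounded domain $\Omega$, a point $x_0\in\partial\Omega$ at which \eqref{W} holds, a continuous coercive $\beta$, a measurable coefficient $0<\nu\le a\le1$, and a bounded weak solution of \eqref{model} in $\Omega\times(-1,0)$ with smooth lateral values $g$, such that
\[
\operatorname*{ess\,lim\,inf}_{(x,t)\to(x_0,0)}u\le\tfrac12<1=g(x_0,0).
\]
\end{Theorem}
\begin{proof}
We first describe one block of the construction. Suppose that we have a configuration, a free point $y$, and a level $m_0$ with $u(y,0)<m_0<1/2$ and $\beta'=1$ on $[m_0,\infty)$. Let $\phi$ be smooth and $1$-periodic, with $0\le\phi\le1$, $\phi=0$ on $[0,1/2]$ and $\phi=1$ on $[2/3,5/6]$. Given $\eps>0$ and $N\ge1$, put
\[
\kappa=\eps\lambda^{-(N+1)(1+\vartheta)},\qquad m_1=m_0+10\kappa\lambda^{N+1},
\]
and replace $\beta'$ on $[m_0,m_1]$ by
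\[
1+\sum_{j=1}^{N+1}\lambda^{j\vartheta}\phi\Big(\frac{s-m_0}{\kappa\lambda^j}\Big).
\]
This changes $\beta$ by at most $20\eps$, whatever $N$ is. For small $\eps$ we thus have $m_1<1/2$ and, by Lemma~\ref{stable}, still $u(y,0)<m_0$.

Consider the $(\lambda/4)^N$ levels
\[
m=m_0+\kappa\sum_{j=1}^Nd_j\lambda^j,\qquad d_j\in\{0,\dots,\lambda/4-1\}.
\]
For each of them the fractional part of $(m-m_0)/(\kappa\lambda^j)$ is at most $1/4$. So the $j$th term of $\beta'(m+\kappa z)$ vanishes for $0\le z\le\lambda^j/4$, and (a) follows. Property (b) follows from periodicity. Consecutive levels differ by at least $\lambda\kappa>3\kappa$. We can therefore apply Lemma~\ref{hole} at all these levels in increasing order, each time at the point $y'$ produced by the previous application. At the end we have a free point where $u(\cdot,0)<m_1$, and the next block can start from $m_1$.

Begin with $E=\emptyset$, $a=1$, $\beta(s)=s$, $y=0$ and $m_0=1/4$, and perform infinitely many blocks. We let the distances $D=|y'-y|=4^Nr$ decrease so fast that the balls are disjoint, the intervals $(2D,3D)$ are disjoint, and the points converge to some $x_0\in B_{1/2}$ outside all the balls, with each ball contained in the corresponding $B_{2D}(x_0)$. Let $\Omega$ be $B_1$ with $x_0$ and all the balls removed. On $(2D,3D)$ we have
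\[
\delta(\cdot)\ge c(\rho/D)^{n-2}=c\,\kappa\lambda^N4^{-N(n-2)}.
\]
Hence one block contributes to the integral in \eqref{W} at least
\[
c(\lambda)\,\eps^\sigma\Big(\frac{\lambda^{1-\sigma\vartheta}}{4^{1+\sigma(n-2)}}\Big)^N.
\]
Since $\sigma\vartheta<1$ and $\lambda$ is large, this exceeds $1$ if $N$ is chosen large after $\eps$. So \eqref{W} holds.

At the start of each block the solution is less than $m_0<1/2$ in a small cylinder with vertex $(y,0)$, and we may take these cylinders to shrink to $(x_0,0)$. By Lemma~\ref{stable}, a block changes the solution as little as we please in $L^1$ if $\eps$ and the distances $D$ are small. We can therefore arrange that the functions $\beta$ converge uniformly, and that the solutions converge in $L^1$ to a function $u$ whose mean over each of these cylinders is less than $1/2$.

The energies are bounded and the coefficients converge almost everywhere. So $u$ is a weak solution of the limit equation in $\Omega\times(-1,0)$. Finally, $u-g$ is bounded and vanishes on $\partial B_1$ and on all the balls, and $\{x_0\}$ has zero capacity. Thus $u-g\in L^2(-1,0;W_0^{1,2}(\Omega))$.
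\end{proof}

\end{document}
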